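\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Ordered fibers and intrinsic stability]{Ordered fibers and the intrinsic stability of Ma\~n\'e's diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Buzzi and Fisher: every torus of dimension at least three carries an open set of transitive, structurally unstable diffeomorphisms whose measures of maximal entropy are unique and mutually isomorphic. A cone estimate for differences of points shows that a linear coordinate orders the fibers of the semiconjugacy to the linear model. This replaces the center foliation and the fiber entropy formulas of earlier proofs. Transitivity and instability are also proved directly.
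\end{abstract}

\maketitle

\section{Introduction}

A diffeomorphism of a closed manifold is \emph{transitive} if it has a dense forward orbit, and \emph{robustly transitive} if this persists under $C^1$-small perturbations. It is \emph{structurally stable} if all nearby diffeomorphisms are topologically conjugate to it. Ma\~n\'e \cite{M78} deformed a hyperbolic automorphism of $\T^3$ into a robustly transitive diffeomorphism that is not Anosov. Such a map is not structurally stable, but it has a measure-theoretic form of stability.

An invariant probability measure has \emph{maximal entropy} if its entropy equals the topological entropy. A map with exactly one such measure is \emph{intrinsically ergodic}.

\begin{defn}[\cite{BF}]
A diffeomorphism is \textbf{intrinsically stable} if all diffeomorphisms in some $C^1$ neighborhood of it are intrinsically ergodic and their measures of maximal entropy give isomorphic measure-preserving systems.
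\end{defn}

Newhouse and Young \cite{NY} established this property for Shub's examples on $\T^4$. Our subject is the following theorem of Buzzi and Fisher \cite{BF}.

\begin{thm}\label{t.main}
Let $d\ge3$. There is a nonempty open set $U\subset\mathrm{Diff}^1(\T^d)$ such that every $f\in U$ is
\begin{itemize}
\item strongly partially hyperbolic, robustly transitive and intrinsically stable, with topological entropy independent of $f$;
\item neither Anosov nor structurally stable.
\end{itemize}
\end{thm}

The set $U$ will be a neighborhood of an explicit smooth deformation of Ma\~n\'e's type. The proof works unchanged for $U\cap\mathrm{Diff}^r(\T^d)$ with the $C^r$ topology, $1\le r\le\infty$.

The proof in \cite{BF}, the independent one of Sambarino and V\'asquez \cite{SV} (see also \cite{BFSV}), and the generalizations by Ures \cite{U} and by Fisher, Potrie and Sambarino \cite{FPS} share one plan. They integrate the center bundle, show that the fibers of Franks' semiconjugacy \cite{Fr} are center arcs of bounded length, and deduce that the fibers have zero entropy. They then apply the entropy formulas of Bowen \cite{Bow} or Ledrappier and Walters \cite{LW}, and show that almost every fiber is a point. A different approach, through nonuniform specification, is taken in \cite{CFT}. For Theorem~\ref{t.main} one must add robust transitivity, which \cite{BF} quotes from \cite{M78}, and instability, which is usually deduced from the $C^1$ stability theorem \cite{M88}.

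We use no invariant foliation, no entropy of fibers, and neither of these two theorems of Ma\~n\'e. The cone inequalities that give partial hyperbolicity also hold for differences of points in $\R^d$. It follows in a few lines that a linear coordinate orders the fibers, and that the dynamics preserves the order (Proposition~\ref{p.order}). We never need to know that the fibers are arcs. Intrinsic stability then comes from one application of Fubini's theorem and one of the ergodic theorem. Transitivity is inherited from the linear model, because every open set contains a whole fiber.

Several ingredients have earlier sources. Counting disjoint intervals along center lines is the argument of Ures \cite{U}. That an ergodic measure has a single atom on each ordered fiber is familiar for monotone random systems \cite[\S1.8]{Arn}, and was shown for center arcs in \cite{PTV,CT}. Here it takes the place of the entropy formulas. The nested arcs of Lemma~\ref{l.escape} go back to Ma\~n\'e and underlie the property SH of Pujals and Sambarino \cite{PS}. Pi\~neyr\'ua \cite{Pi} also combines such arcs with the semiconjugacy to obtain transitivity. The obstruction to stability is a nontransverse connection, as in Abraham and Smale \cite{AS}.

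\section{Background}\label{s.back}

We list the textbook facts that will be used. A hyperbolic matrix $A\in\mathrm{GL}(d,\Z)$ induces an automorphism $f_A$ of $\T^d$. Haar measure is denoted by $m$.

\smallskip
\noindent\emph{Entropy.} The topological entropy is the supremum of the entropies of the invariant probability measures. The entropy of such a measure is the average of the entropies of its ergodic components. The measure $m$ is mixing for $f_A$ and is its only measure of maximal entropy. See \cite{KH,W}.

\smallskip
\noindent\emph{Relative products} \cite[Ch.~5 and 6]{EW}. Let $\pi$ be a semiconjugacy from a homeomorphism $f$ of $\T^d$ to $f_A$. Let $\nu$ be an $f$-invariant probability measure, with conditional measures $\nu_z$ on the fibers $\pi^{-1}(z)$. The measure
$$\hat\nu=\int\nu_z\otimes\nu_z\,d(\pi_*\nu)(z)$$
is $f\times f$-invariant, has both marginals equal to $\nu$, and is carried by $\{(x,y):\pi(x)=\pi(y)\}$. If it is carried by the diagonal, then almost every $\nu_z$ is a point mass, so $\pi$ is an isomorphism from $(f,\nu)$ to $(f_A,\pi_*\nu)$.

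\smallskip
\noindent\emph{Cones.} A diffeomorphism is \emph{strongly partially hyperbolic} if it has a dominated splitting $E^s\oplus E^c\oplus E^u$ into nonzero invariant bundles, with $E^s$ uniformly contracted and $E^u$ uniformly expanded. Given linear coordinates $w=(w^s,w^c,w^u)\in\R\times\R\times\R^{d-2}$ on $\R^d$, let $|\cdot|$ be the maximum norm and put
$$C^\sigma=\{w:|w^\sigma|=|w|\},\qquad\sigma=s,c,u.$$
These three cones cover $\R^d$. Suppose that, at every point of $\T^d$, $Df$ sends each nonzero vector of $C^u$ into the interior of $C^u$ and at least doubles its norm, and that $Df^{-1}$ does the same for $C^s$. The cone criterion (see \cite[App.~B]{BDV} and \cite[\S2]{CP}) says that $f$ is then strongly partially hyperbolic, with bundles $E^\sigma\subset C^\sigma$ of dimensions $1$, $1$ and $d-2$.

\smallskip
\noindent\emph{Hyperbolicity} \cite[Ch.~6, 7 and 18]{KH}. Besides the persistence of hyperbolic fixed points and the stable manifold theorem, we need two results, both only in the last step of the proof. The first is shadowing: for each $\delta>0$ there is $\eta>0$ such that every eventually periodic $\eta$-pseudo-orbit $(z_n)_{n\ge0}$ of $f_A$ is $\delta$-shadowed by an orbit that converges to a periodic orbit. (Shadow both the pseudo-orbit and its periodic tail. For small $\delta$ the two shadowing orbits are asymptotic.) The second is the Kupka--Smale theorem: for a dense set of diffeomorphisms in $\mathrm{Diff}^r$, all periodic orbits are hyperbolic and their stable and unstable manifolds are mutually transverse.

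\section{Intrinsic stability near an explicit deformation}

Let $A\in\mathrm{GL}(d,\Z)$ be the companion matrix of
$$t(t-3)(t-9)\cdots(t-3^{d-1})+1.$$
For $a\in\{0,3,9,\dots,3^{d-1}\}$, the product above has opposite signs at $a-\frac14$ and $a+\frac14$, and modulus greater than $1$ at both points. So $A$ has an eigenvalue within $\frac14$ of each $a$. Call these eigenvalues $\lambda_s<\lambda<\lambda_3<\dots<\lambda_d$. Their product is $\pm1$, whence
$$0<\eps:=|\lambda_s|<\tfrac1{10},\qquad \tfrac{11}4<\lambda<\tfrac{13}4,\qquad\lambda_3>\tfrac{35}4.$$

We use the coordinates $(w^s,w^c,w^u)$ of a corresponding eigenbasis, scaled so that distinct points of $\Z^d$ are at distance at least $10$. Let $v=(0,1,0)$, and let $B_r\subset\T^d$ be the open ball of radius $r$ about $0$. Write $A_\beta$ for the map obtained from $A$ by replacing the eigenvalue $\lambda$ with $\beta$.

Take a smooth $\chi:\R^d\to[0,1]$ with support in the open unit ball and $\chi(0)=1$. For $|x|<1$ put
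$$\phi_0(x)=-(\lambda-\tfrac12)\,\chi(x)\,\frac{\sin Nx^c}{N}\,v,\qquad
b(x)=\lambda-(\lambda-\tfrac12)\,\chi(x)\cos Nx^c.$$
Regard these as functions on $\T^d$, with $\phi_0=0$ and $b=\lambda$ outside $B_1$. Note that $\frac12\le b\le6$. Both $\phi_0(x)$ and $A+D\phi_0(x)-A_{b(x)}$ are $O(1/N)$ uniformly in $x$. We can therefore fix $N$ so that $F_0=A+\phi_0$ satisfies the following $C^1$-open condition on maps $F=A+\phi$ with $\Z^d$-periodic $\phi$:
\begin{equation}\label{e.open}
|\phi(x)|<\eps\quad\text{and}\quad\|DF(x)-A_{b(x)}\|<\eps\qquad\text{for all }x\in\R^d.
\end{equation}

For such an $F$, let $w=y-x\neq0$ and $w'=F(y)-F(x)$. Integrating $DF$ along the segment $[x,y]$ gives
\begin{equation}\label{e.chord}
|w'-A_\beta w|<\eps|w|,
\end{equation}
where $\beta\in[\frac12,6]$ is the mean of $b$ on the segment. The same holds for $w'=DF(x)w$ with $\beta=b(x)$. Since $|A_\beta w|\ge\eps|w|$, in both cases $w'\ne0$. Thus $F$ is an injective local diffeomorphism. As $A\Z^d=\Z^d$, so is the induced map of $\T^d$, which is therefore a diffeomorphism.

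The diffeomorphism $f_0$ induced by $F_0$ fixes $0$, with derivative $A_{1/2}$. We let $U$ be an open $C^1$ neighborhood of $f_0$ in which every $f$ has a lift $F$ satisfying \eqref{e.open}, and a hyperbolic fixed point $q\in B_1$ with two-dimensional stable manifold. From now on $f\in U$ is fixed.

\begin{lem}\label{l.cone}
Let $w\ne0$ and $w'$ satisfy \eqref{e.chord} with $\beta\in[\frac12,6]$.
\begin{enumerate}
\item[(u)] If $w\in C^u$, then $w'\in\operatorname{int}C^u$ and $|w'|\ge8|w|$.
\item[(c)] If $w\in C^c$, then $w'^c/w^c\ge\beta-\frac1{10}\ge\frac25$.
\item[(s)] If $w'\in C^s$, then $w\in\operatorname{int}C^s$ and $|w|\ge5|w'|$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{e.chord},
$$|w'^s|\le\tfrac15|w|,\qquad|w'^c-\beta w^c|\le\tfrac1{10}|w|,\qquad|w'^u|\ge\tfrac{35}4|w^u|-\tfrac1{10}|w|.$$
This gives (u) and (c). If $w'\in C^s$, then $|w'|\le\frac15|w|$, so $w\notin C^u\cup C^c$ by (u) and (c).
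\end{proof}

Applied to tangent vectors, the lemma shows that $f$ is strongly partially hyperbolic. Applied to differences of points, it orders the fibers of the semiconjugacy.

\begin{prop}\label{p.order}
There is a continuous $\Z^d$-periodic $\psi:\R^d\to\R^d$ with $|\psi|<\frac12$ such that $H=\mathrm{id}+\psi$ satisfies $H\circ F=A\circ H$ and induces a surjection $\pi:\T^d\to\T^d$.

Suppose that $x\ne y$ and $H(y)-H(x)=tv$ with $t\in\R$, and put $w_n=F^n(y)-F^n(x)$. Then $w_n\in C^c$ for all $n\in\Z$, and the numbers $w_n^c$ are nonzero and all of one sign. If $t\ne0$, this is the sign of $t$.
\end{prop}

\begin{proof}
The equation to be solved is $A\psi=\phi+\psi\circ F$. Writing $cu$ for the last two components together, a solution is
$$\psi^s=-\sum_{n\ge0}\lambda_s^{\,n}\,\phi^s\circ F^{-n-1},\qquad
\psi^{cu}=\sum_{n\ge0}A^{-n-1}\phi^{cu}\circ F^n.$$
It is continuous and periodic, and $|\psi|\le2\eps<\frac12$. The map $\pi$ is homotopic to the identity, hence onto.

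Since $H(F^ny)-H(F^nx)=\lambda^ntv$, we have
$$|w_n-\lambda^ntv|<1\qquad\text{for all }n\in\Z.$$
In particular $w_n^s$ and $w_n^u$ are bounded. If some $w_n$ were in $C^u$, then (u) would make $w_j^u$ unbounded as $j\to+\infty$. If some $w_n$ were in $C^s$, then (s) would make $w_j^s$ unbounded as $j\to-\infty$. So each $w_n$ is a nonzero vector of $C^c$, and by (c) the sign of $w_n^c$ is constant. Finally, $t=\lim_{n\to+\infty}\lambda^{-n}w_n^c$.
\end{proof}

The next lemma, which is not needed for intrinsic stability, produces fibers that are single points. A \emph{$u$-arc} is a nondegenerate compact arc in $\R^d$ such that the difference of any two of its points lies in $C^u$. We use the same name for its projection to $\T^d$.

\begin{lem}\label{l.escape}
\begin{enumerate}
\item[(a)] If $f_A^n(z)\notin B_2$ for all large $n$, then $\pi^{-1}(z)$ is a single point.
\item[(b)] Every $u$-arc contains a point $x$ such that $f^n(x)\notin B_3$ for all large $n$. For such a point, $\pi^{-1}(\pi(x))=\{x\}$.
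\end{enumerate}
\end{lem}

\begin{proof}
(a) Otherwise there are $x\ne y$ in $\R^d$ with $H(x)=H(y)=\tilde z$, a lift of $z$. The segment $[F^nx,F^ny]$ lies within $\frac12$ of $A^n\tilde z$, so for large $n$ we have $b=\lambda$ on it. Proposition~\ref{p.order} and (c) then give $|w_{n+1}|\ge2|w_n|$ for all large $n$. This contradicts $0<|w_n|<1$.

(b) By (u), $F$ maps $u$-arcs to $u$-arcs and multiplies their diameters by at least $8$. An arc of diameter at least $8$ is not covered by the disjoint open balls of radius $4$ centered on $\Z^d$. So it has a subarc of diameter at least $1$ that stays at distance at least $3$ from $\Z^d$. Given a $u$-arc $\gamma$, choose such a subarc $\gamma_k\subset F^k(\gamma)$ for some large $k$, and then such subarcs $\gamma_{n+1}\subset F(\gamma_n)$ for all $n\ge k$. The compact sets $F^{-n}(\gamma_n)\subset\gamma$ are nested, and a common point projects to the required $x$. Since $\pi$ moves points by less than $\frac12$, part (a) applies to $\pi(x)$.
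\end{proof}

\noindent\textbf{Proof of Theorem~\ref{t.main}.}
Strong partial hyperbolicity has been shown. Steps 1 and 2 prove intrinsic stability, Step 3 proves transitivity, and Step 4 proves the second item.

\smallskip
\noindent\emph{Step 1: $m$-almost every fiber is a point.}
Let $Z\subset\R^d$ be the set of points with more than one $H$-preimage. It is $\sigma$-compact, hence Borel. For $z\in Z$ choose two preimages $x,y$. By Proposition~\ref{p.order} we may label them so that $x^c<y^c$, and we put $I_z=(x^c,y^c)$. If $z$ and $z+tv$ are both in $Z$ and $t>0$, the same proposition shows that $I_{z+tv}$ lies to the right of $I_z$. A family of disjoint open intervals is countable, so every line parallel to $v$ meets $Z$ in a countable set. By Fubini's theorem $Z$ is Lebesgue null.

Thus $\pi^{-1}$ is a well-defined map on an invariant set of full Haar measure, and it is continuous there by compactness. Let $\mu_f$ be the image of $m$ under this map. Then $\mu_f$ is the only probability measure projecting to $m$, it is $f$-invariant, and $(f,\mu_f)$ is isomorphic to $(f_A,m)$.

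\smallskip
\noindent\emph{Step 2: $\mu_f$ is the only measure of maximal entropy.}
Consider the continuous function $\tau=\psi^c$ on $\T^d$ and its averages $\tau_n=\frac1n\sum_{k=0}^{n-1}\tau\circ f^k$. Two distinct points $x,y$ of a fiber of $\pi$ have lifts with the same image under $H$. For these lifts,
$$\tau(f^kx)-\tau(f^ky)=w_k^c.$$
By Proposition~\ref{p.order}, these differences are nonzero and all of one sign, so no cancellation occurs when they are averaged.

Let $\nu$ be an ergodic measure for $f$, with relative product $\hat\nu$. By the last observation and the invariance of $\hat\nu$,
$$\int|\tau(x)-\tau(y)|\,d\hat\nu=\int|\tau_n(x)-\tau_n(y)|\,d\hat\nu\le2\,\Big\|\tau_n-\int\tau\,d\nu\Big\|_{L^1(\nu)}.$$
The right side tends to $0$ by the ergodic theorem. Since $\tau$ is injective on each fiber, $\hat\nu$ is carried by the diagonal. Hence $(f,\nu)$ is isomorphic to $(f_A,\pi_*\nu)$, and
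$$h_\nu(f)=h_{\pi_*\nu}(f_A)\le h_m(f_A).$$
Equality holds exactly when $\pi_*\nu=m$, that is, when $\nu=\mu_f$. By ergodic decomposition, the inequality $h_\nu(f)\le h_m(f_A)$ and its equality case extend to all invariant probability measures. So $h_{\rm top}(f)=h_m(f_A)$, and $\mu_f$ is the unique measure of maximal entropy. The model $(f_A,m)$ is the same throughout the open set $U$, so $f$ is intrinsically stable.

\smallskip
\noindent\emph{Step 3: transitivity.}
For a nonempty open set $V\subset\T^d$, the set $V^*=\T^d\setminus\pi(\T^d\setminus V)$ is open and $\pi^{-1}(V^*)\subset V$. The set $V$ contains a $u$-arc, hence a whole fiber by Lemma~\ref{l.escape}(b). Therefore $V^*\ne\emptyset$. If $W$ is another nonempty open set, then
$$f^{-n}(V)\cap W\supset\pi^{-1}\big(f_A^{-n}(V^*)\cap W^*\big),$$
and the right side is nonempty for all large $n$ because $f_A$ is mixing. So $f$ is topologically mixing, and transitive by Baire's theorem. This holds on all of $U$, so $f$ is robustly transitive.

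\smallskip
\noindent\emph{Step 4: $f$ is neither Anosov nor structurally stable.}
The manifold $W^u(q)$ is tangent at $q$ to $E^u(q)$, whose nonzero vectors are interior to $C^u$. So it contains a $u$-arc inside $B_1$. Lemma~\ref{l.escape}(b) gives $x\in W^u(q)\cap B_1$ and $k\ge1$ such that $f^n(x)\notin B_3$ for $n\ge k$. The point $z=\pi(x)$ satisfies $f_A^n(z)\notin B_{5/2}$ for $n\ge k$.

By compactness there are times $j>i\ge k$ with $f_A^i(z)$ and $f_A^j(z)$ as close as we wish. Follow the orbit of $z$ up to time $j-1$, then repeat forever the block from time $i$ to time $j-1$. Shadowing this pseudo-orbit gives a point $z'$, arbitrarily close to $z$, whose orbit avoids $B_2$ from time $k$ on and converges to a periodic orbit $O$.

By Lemma~\ref{l.escape}(a), the fibers over $z$, $z'$ and the points of $O$ are single points. Hence $P=\pi^{-1}(O)$ is a periodic orbit of $f$, and it lies outside $B_1$. By compactness, $x'=\pi^{-1}(z')$ is arbitrarily close to $x$ and its orbit converges to $P$. Moreover $f^n(x')\notin B_1$ for $n\ge k$.

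Along $P$ we have $b=\lambda$, so $Df$ expands $E^c$ there by (c). Thus $P$ is hyperbolic with $\dim W^s(P)=1$. Since $\dim W^s(q)=2$, the map $f$ is not Anosov.

The point $x$ is not periodic, its backward orbit tends to $q$, and its forward orbit eventually avoids $B_1$. So some closed ball $D\subset B_1$ centered at $x$ contains neither $q$ nor any other point of the orbit of $x$. If $x'$ is close enough to $x$, then $f^n(x')\notin D$ for all $n\ge1$. Let $T$ be a diffeomorphism supported in $D$ with $T(x)=x'$, chosen to tend to the identity in $C^\infty$ as $x'\to x$. The map $g=T\circ f$ agrees with $f$ near $q$ and $P$, and has the orbit
$$\dots,\ f^{-2}(x),\ f^{-1}(x),\ x',\ f(x'),\ f^2(x'),\ \dots$$
So for $g$ the manifolds $W^u(q)$ and $W^s(P)$ intersect, although their dimensions add up to $d-1$.

A topological conjugacy preserves such an intersection and, by invariance of domain, these dimensions. Hence $g$ is not conjugate to any Kupka--Smale diffeomorphism. Every neighborhood of $f$ contains both such a $g$ and a Kupka--Smale diffeomorphism, so $f$ is not structurally stable. \qed

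\begin{thebibliography}{99}

\bibitem{AS} R. Abraham and S. Smale, \emph{Nongenericity of $\Omega$-stability}, Proc. Sympos. Pure Math. 14 (1970), 5--8.

\bibitem{Arn} L. Arnold, \emph{Random Dynamical Systems}, Springer, 1998.

\bibitem{BDV} C. Bonatti, L. J. D\'iaz and M. Viana, \emph{Dynamics Beyond Uniform Hyperbolicity}, Springer, 2005.

\bibitem{Bow} R. Bowen, \emph{Entropy for group endomorphisms and homogeneous spaces}, Trans. Amer. Math. Soc. 153 (1971), 401--414.

\bibitem{BF} J. Buzzi and T. Fisher, \emph{Intrinsic ergodicity for certain nonhyperbolic robustly transitive systems}, arXiv:0903.3692.

\bibitem{BFSV} J. Buzzi, T. Fisher, M. Sambarino and C. V\'asquez, \emph{Maximal entropy measures for certain partially hyperbolic, derived from Anosov systems}, Ergodic Theory Dynam. Systems 32 (2012), 63--79.

\bibitem{CFT} V. Climenhaga, T. Fisher and D. J. Thompson, \emph{Equilibrium states for Ma\~n\'e diffeomorphisms}, arXiv:1703.05722.

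\bibitem{CT} J. Crisostomo and A. Tahzibi, \emph{Equilibrium states for partially hyperbolic diffeomorphisms with hyperbolic linear part}, arXiv:1604.07220.

\bibitem{CP} S. Crovisier and R. Potrie, \emph{Introduction to partially hyperbolic dynamics}, lecture notes, ICTP, 2015.

\bibitem{EW} M. Einsiedler and T. Ward, \emph{Ergodic Theory with a View Towards Number Theory}, Springer, 2011.

\bibitem{FPS} T. Fisher, R. Potrie and M. Sambarino, \emph{Dynamical coherence of partially hyperbolic diffeomorphisms of tori isotopic to Anosov}, arXiv:1305.1915.

\bibitem{Fr} J. Franks, \emph{Anosov diffeomorphisms}, Proc. Sympos. Pure Math. 14 (1970), 61--93.

\bibitem{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge Univ. Press, 1995.

\bibitem{LW} F. Ledrappier and P. Walters, \emph{A relativised variational principle for continuous transformations}, J. London Math. Soc. (2) 16 (1977), 568--576.

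\bibitem{M78} R. Ma\~n\'e, \emph{Contributions to the stability conjecture}, Topology 17 (1978), 383--396.

\bibitem{M88} R. Ma\~n\'e, \emph{A proof of the $C^1$ stability conjecture}, Publ. Math. IH\'ES 66 (1988), 161--210.

\bibitem{NY} S. Newhouse and L.-S. Young, \emph{Dynamics of certain skew products}, Lecture Notes in Math. 1007, Springer, 1983, 611--629.

\bibitem{Pi} L. P. Pi\~neyr\'ua, \emph{Some hyperbolicity revisited and robust transitivity}, arXiv:2302.01914.

\bibitem{PTV} G. Ponce, A. Tahzibi and R. Var\~ao, \emph{On the Bernoulli property for certain partially hyperbolic diffeomorphisms}, arXiv:1603.08605.

\bibitem{PS} E. Pujals and M. Sambarino, \emph{A sufficient condition for robustly minimal foliations}, Ergodic Theory Dynam. Systems 26 (2006), 281--289.

\bibitem{SV} M. Sambarino and C. V\'asquez, \emph{Bowen measure for derived from Anosov diffeomorphisms}, arXiv:0904.1036.

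\bibitem{U} R. Ures, \emph{Intrinsic ergodicity of partially hyperbolic diffeomorphisms with a hyperbolic linear part}, Proc. Amer. Math. Soc. 140 (2012), 1973--1985.

\bibitem{W} P. Walters, \emph{An Introduction to Ergodic Theory}, Springer, 1982.

\end{thebibliography}

\end{document}
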